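\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\SEQ}{\mathrm{SEQ}}
\newcommand{\Rl}{R^T_\lambda(\beta)}

\title{A Short Convergence Proof for\\
Constrained Counterfactual Regret Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constrained counterfactual regret minimization (CCFR), due to Davis, Waugh and
Bowling, solves zero-sum extensive-form games in which one player's strategy must
satisfy convex constraints. Its guarantees have been obtained by decomposing regret
recursively over the game tree, either directly or through a calculus of regret
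minimizers. In this work we give a self-contained proof that needs no induction on
the tree. It uses a single cancellation twice: once to express the overall regret
through the stored regrets, and once to bound each regret increment. The
exploitability bound and both constraint-violation bounds then follow by
substitution into one inequality. The proof appeals to no earlier regret bound,
minimax theorem or strong duality. It recovers the original theorems in full and at
least halves the exploitability bound.
\end{abstract}

\section{Introduction}

Extensive-form games describe sequential decisions made under hidden information.
A player in such a game may face requirements that are awkward to encode as
payoffs, such as a budget or a limit on risk. \citet{Davis19} model these as convex
constraints on the player's sequence-form strategy. Their algorithm, CCFR, runs
counterfactual regret minimization (CFR) \citep{Zinkevich07} with values adjusted
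by Lagrange multipliers. Their main theorem bounds the constrained exploitability
of the average strategies, and two companion theorems bound the constraint
violation.

One way to prove these results is to repeat the analysis of CFR for the adjusted
values. The original proof does so. One induction finds a closed form for the
values, and a second decomposes the regret. Separate arguments then treat each
player's deviations and each of the two violation bounds.

A second way is modular, and it is the simplest earlier route that we know.
\citet{Farina19b} build regret minimizers for Cartesian products and convex hulls,
recover CFR by applying these constructions inductively, and add constraints by
Lagrangian relaxation. To reach explicit bounds for CCFR along this route, one must
also match the local losses with the algorithm's values, bound those values, and
supply the guarantee for regret matching.

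In this work we avoid both recursions. The vector of instantaneous regrets and the
payoff vector fed to CFR define the same linear function on the strategy polytope,
up to a constant. This known identity can be checked by one cancellation. Applied
to an arbitrary strategy, it decomposes the regret. Applied to two strategies that
differ at one information set, it bounds the regret increment there, so we never
need to know what the adjusted values are. The complete proof of the main theorem
consists of two short lemmas and an averaging step, and each companion theorem
takes a few more lines.

\section{Background}

We consider a finite two-player zero-sum extensive-form game with perfect recall.
Player~1 receives $u(z)$ at terminal history $z$, and
$\Delta_u=\max_z u(z)-\min_z u(z)$. Player $i$ has information sets
$\mathcal{I}_i$. The actions at $I$ are $A(I)$, and $|A|=\max_I|A(I)|$.

\subsection{Strategies}

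We describe player~1; the notation for player~2 is the same. A \emph{sequence} is
either the empty sequence $\emptyset$ or a pair $Ia$ with $a\in A(I)$. By perfect
recall, the player's own decisions on the way to $I$ are determined by $I$. We say
that the information sets where they are made \emph{precede} $I$. We write $p(I)$
for the last such decision, or $p(I)=\emptyset$ if there is none.

A \emph{behavioral strategy} $\sigma$ gives a distribution $\sigma(I)$ on each
$A(I)$. Its \emph{sequence form} $x=\SEQ(\sigma)$ has $x_\emptyset=1$ and
$x_{Ia}=x_I\,\sigma(I,a)$, where $x_I$ abbreviates $x_{p(I)}$. All entries lie in
$[0,1]$. The sequence forms make up the polytope \citep{Stengel96}
\begin{equation}
\X=\Bigl\{x\ge 0:\ x_\emptyset=1,\quad
\sum_{a\in A(I)}x_{Ia}=x_I\ \text{ for all } I\in\mathcal{I}_1\Bigr\}.
\label{eq:flow}
\end{equation}
Player~2 has the analogous polytope $\Y$. Expected utility is
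$u(x,y)=x^\top\A y$. Here $\A_{s,s'}$ sums $u(z)$, weighted by chance probability,
over the terminal histories whose last sequences for the two players are $s$ and
$s'$. Any two expected utilities differ by at most $\Delta_u$. We measure the size
of the game by
\begin{equation}
M=\max\Bigl\{\max_{x\in\X}\sum_{I\in\mathcal{I}_1}x_I,\
\max_{y\in\Y}\sum_{I\in\mathcal{I}_2}y_I\Bigr\}.
\label{eq:M}
\end{equation}

\subsection{Counterfactual regret minimization}

A \emph{CFR update} takes the current strategy $\sigma$ and a \emph{payoff vector}
$g$ indexed by sequences. Working upward from the last information sets, it
computes
\begin{equation}
v(I,a)=g_{Ia}+\sum_{J:\,p(J)=Ia}v(J),\qquad
v(I)=\sum_{a}\sigma(I,a)\,v(I,a),\qquad
r_{Ia}=v(I,a)-v(I).
\label{eq:cfr}
\end{equation}
We put $r_\emptyset=0$ and write $r(I)=(r_{Ia})_{a\in A(I)}$, and likewise for
other vectors. Update $t$ computes $r^t$ from $\sigma^t$ and $g^t$ and stores
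$R^t=R^{t-1}+r^t$, starting from $R^0=0$. Strategies are chosen by \emph{regret
matching} \citep{Hart00}: $\sigma^{t}(I)$ is proportional to the positive part
$R^{t-1}(I)^+$, and is uniform if that vector is zero. In ordinary CFR the payoff
vectors are $\A y^t$ for player~1 and $-\A^\top x^t$ for player~2, and $v$ is the
usual counterfactual value.

\section{Solving games with strategy constraints}

Let $f=(f_1,\dots,f_k)$ be continuous convex functions on $\X$, and call $x$
\emph{feasible} if $f(x)\le 0$. The goal is to maximize $\min_{y\in\Y}u(x,y)$ over
feasible $x$. Fix subgradients $\nabla f_i(x)$ and let
$F=\sup_{x,i}\|\nabla f_i(x)\|_1$. We take $F$ to be finite, since the bounds say
nothing otherwise.

\subsection{Intuition}

In passing from $g$ to $r$, the update \eqref{eq:cfr} adds $v(J)$ to the sequence
that enters $J$ and subtracts it from every sequence that leaves $J$. By
\eqref{eq:flow}, each strategy puts equal weight on entering and on leaving. So $r$
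and $g$ assign the same difference in value to any two strategies. In the language
of linear programming, $r$ is a vector of reduced costs. Nothing here depends on
where $g$ came from, so a constraint term in $g$ needs no separate treatment.

\subsection{Constrained counterfactual regret minimization}

Algorithm~\ref{alg:ccfr} states CCFR in this notation. The sum over terminal
histories in the pseudocode of \citet{Davis19} is $(\A y^t)_{Ia}$, so their
adjusted value $\tilde v^t$ is exactly $v$ in \eqref{eq:cfr} with $g=g^t$. We use
simultaneous updates, as their proofs do. Their pseudocode alternates the players,
and Appendix~\ref{app:alt} covers that schedule too.

\begin{algorithm}[ht]
\caption{CCFR \citep{Davis19}}
\label{alg:ccfr}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State Let $x^t,y^t$ be the sequence forms of the current strategies
\State Select multipliers $\lambda^t\in[0,\beta]^k$
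\State Give player 1 a CFR update with
       $g^t=\A y^t-\sum_{i}\lambda_i^t\nabla f_i(x^t)$
\State Give player 2 a CFR update with $-\A^\top x^t$
\EndFor
\State \Return $\bar x=\frac1T\sum_t x^t$ and $\bar y=\frac1T\sum_t y^t$
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical analysis}

The multipliers may be selected by any rule. They enter the bounds through their
average regret
\begin{equation}
\Rl=\max_{\lambda\in[0,\beta]^k}\frac1T\sum_{t=1}^T\ip{\lambda-\lambda^t}{f(x^t)},
\label{eq:Rl}
\end{equation}
which projected gradient ascent keeps below $\mathcal{O}(1/\sqrt T)$
\citep{Zinkevich03}. Throughout, $\bar x$ and $\bar y$ are the output of CCFR, and
\[
\eta=\frac{M\sqrt{|A|}}{\sqrt T},\qquad
\varepsilon=(2\Delta_u+k\beta F)\,\eta+\Rl .
\]
\citet{Davis19} call $M$ a game-specific constant. The sum in \eqref{eq:M} is the
quantity that they replace by $M$ at the end of the proof of their Theorem~4. Our
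Theorems~\ref{thm:exp}--\ref{thm:opt} are numbered as theirs are, and they are
proved in Appendix~\ref{app:proof}.

We start with the main result, the bound on exploitability.

\begin{thm}\label{thm:exp}
If a feasible strategy exists, then
\[
\max_{x\in\X:\,f(x)\le0}u(x,\bar y)-\min_{y\in\Y}u(\bar x,y)
\ \le\ \varepsilon\ \le\ 4(\Delta_u+k\beta F)\,\eta+2\Rl .
\]
\end{thm}

The rightmost expression is the original bound. The proof shows that it is at
least $2\varepsilon$ and that $\varepsilon\ge0$, even when $\Rl$ is negative.

Next we bound the constraint violation for an arbitrary cap on the multipliers.

\begin{thm}\label{thm:con}
If a feasible strategy exists and $\beta>0$, then
\[
\sum_{i=1}^k f_i(\bar x)^+\le
\frac{\Rl}{\beta}+\frac{(\Delta_u+k\beta F)\,\eta}{\beta}+\frac{\Delta_u}{\beta}.
\]
\end{thm}

The original statement bounds each $f_i(\bar x)$ by this expression with
$2k\beta F$ in place of $k\beta F$.

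The term $\Delta_u/\beta$ disappears once the cap exceeds an optimal multiplier.
Define the dual function
\[
d(\lambda)=\max_{x\in\X}\min_{y\in\Y}\bigl[u(x,y)-\ip{\lambda}{f(x)}\bigr].
\]
\citet{Davis19} assume a constraint qualification and take $\lambda^*$ to be a
minimizer of $d$. We need only that the minimizer exists.

\begin{thm}\label{thm:opt}
If $\lambda^*$ minimizes $d$ over $\lambda\ge0$ and $\beta>\lambda_i^*$ for all
$i$, then $\sum_i(\beta-\lambda_i^*)f_i(\bar x)^+\le\varepsilon$. In particular,
for every $i$,
\[
f_i(\bar x)\le\frac{\Rl+2(\Delta_u+k\beta F)\,\eta}{\beta-\lambda_i^*}.
\]
\end{thm}

\section{Related Work}

The algorithm and the form of all three guarantees are due to \citet{Davis19}. The
closest later work is that of \citet{Farina19b}, which builds on the laminar regret
decomposition of \citet{Farina19a}. Their calculus applies to many convex sets
besides sequence-form polytopes, and our argument does not have that reach. For
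CCFR, however, Lemma~\ref{lem:id} replaces the product rule, the convex hull rule,
the embedding of subtrees in a common space and the induction that combines them.
Since it works directly with the algorithm's update, there are also no local losses
to identify with counterfactual values.

The basic tools that we use are known.
\begin{itemize}
\item The identity in Lemma~\ref{lem:id} is the sequence-form version of the
performance difference lemma \citep{Kakade02}, and it sharpens the regret
decomposition of \citet{Zinkevich07} to an equality. Versions appear in
\citet[Lemma~2]{Davis19}, \citet[Appendix~E.1]{Bai22} and \citet{Liu23}, and
\citet{Sullins26} recall it as standard. The cancellation that proves it is the one
behind reduced costs and potential-based reward shaping \citep{Ng99}.
\item The squared-norm argument for regret matching in Lemma~\ref{lem:cfr} goes
back to \citet{Blackwell56} and \citet{Hart00}.
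\item Averaging regret inequalities to approach a saddle point is standard
\citep{Freund99}, including for Lagrangians with bounded multipliers
\citep{Nedic09}. The comparison of $\beta$ with $\lambda^*$ in
Theorem~\ref{thm:opt} follows \citet{Davis19}.
\item The improvement property used for alternating updates is due to
\citet{Burch19}. We keep their observation about signs and replace their inductions
by Lemma~\ref{lem:id}.
\end{itemize}

Our contribution is the shorter route through these tools. We obtain the bound on
each regret increment from the identity itself, which removes the closed form for
the adjusted values \citep[Lemma~1]{Davis19}. We also derive every guarantee from
the single inequality \eqref{eq:one}, which removes the separate deviation
arguments and the appeals to strong duality.

\section{Conclusion}

A CFR update changes its payoff vector only by terms that are constant on the
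strategy polytope. Together with the orthogonality built into regret matching, this
fact gives a regret bound for arbitrary payoff vectors. Convexity then gives the
guarantees of CCFR, with slightly better constants than the original ones.

\appendix

\section{Notation}

Write
\[
\bar\lambda=\frac1T\sum_t\lambda^t,\qquad
\bar u=\frac1T\sum_t u(x^t,y^t),\qquad
w(x)=\min_{y\in\Y}u(x,y),\qquad
V(x)=\sum_i f_i(x)^+ .
\]
Then $\beta V(x)=\max_{\lambda\in[0,\beta]^k}\ip{\lambda}{f(x)}$. If $r$ is
computed from $\sigma$ by \eqref{eq:cfr}, and $x=\SEQ(\tau)$ for any behavioral
strategy $\tau$, the definitions give
\begin{equation}
\ip{x}{r}=\sum_I x_I\,\ip{\tau(I)}{r(I)}
\qquad\text{and}\qquad
\ip{\sigma(I)}{r(I)}=0\ \text{ for every } I.
\label{eq:local}
\end{equation}
The lemmas below are written for player~1 and apply equally to player~2.

\section{Proof of Theorems}\label{app:proof}

\begin{lem}\label{lem:id}
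Let $r$ be computed from $\sigma$ and $g$ by \eqref{eq:cfr}. Then
$\ip{x}{r}=\ip{x-\SEQ(\sigma)}{g}$ for every $x\in\X$.
\end{lem}

\begin{proof}
Multiply $r_{Ia}-g_{Ia}=\sum_{J:\,p(J)=Ia}v(J)-v(I)$ by $x_{Ia}$ and sum. By
\eqref{eq:flow},
\[
\ip{x}{r-g}=-g_\emptyset+\sum_{J:\,p(J)\ne\emptyset}x_J\,v(J)-\sum_I x_I\,v(I)
=-g_\emptyset-\sum_{I:\,p(I)=\emptyset}v(I).
\]
This does not depend on $x$. At $x=\SEQ(\sigma)$ we have $\ip{x}{r}=0$ by
\eqref{eq:local}, so the constant is $-\ip{\SEQ(\sigma)}{g}$.
\end{proof}

\begin{lem}\label{lem:cfr}
Let $x^t=\SEQ(\sigma^t)$ be generated by CFR updates with any payoff vectors
$g^1,\dots,g^T$ such that $|\ip{x'-x''}{g^t}|\le L$ for all $x',x''\in\X$ and all
$t$. Then $\frac1T\sum_t\ip{x-x^t}{g^t}\le L\eta$ for every $x\in\X$.
\end{lem}

\begin{proof}
Fix $t$, $I$ and $a$. Change $\sigma^t$ so that it plays toward $I$ at every
information set preceding $I$, and let $x''$ be the resulting sequence form. Let
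$x'$ be obtained by also playing $a$ at $I$. Expand $\ip{x'}{r^t}$ and
$\ip{x''}{r^t}$ by \eqref{eq:local}. The terms preceding $I$ agree. The terms at
$I$ are $r^t_{Ia}$ and $0$, since $x'_I=x''_I=1$. All other terms vanish, since
both strategies follow $\sigma^t$ there. Hence, by Lemma~\ref{lem:id},
\[
|r^t_{Ia}|=|\ip{x'-x''}{r^t}|=|\ip{x'-x''}{g^t}|\le L .
\]

The vector $R^{t-1}(I)^+$ is a multiple of $\sigma^t(I)$, so it is orthogonal to
$r^t(I)$. Since $(b+c)^+\le|b^++c|$ for real $b$ and $c$,
\[
\|R^t(I)^+\|_2^2\le\|R^{t-1}(I)^++r^t(I)\|_2^2\le\|R^{t-1}(I)^+\|_2^2+|A|L^2 .
\]
Summing over $t$ gives $R^T_{Ia}\le L\sqrt{|A|T}$. By Lemma~\ref{lem:id} again,
\[
\sum_t\ip{x-x^t}{g^t}=\ip{x}{R^T}\le L\sqrt{|A|T}\,\sum_I x_I\le TL\eta .
\qedhere
\]
\end{proof}

\paragraph{Averaging.}
Two sequence forms differ by at most $1$ in each entry. So Lemma~\ref{lem:cfr}
applies to player~1 with $L=\Delta_u+k\beta F$. For any $x\in\X$, the subgradient
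inequality and $\lambda^t\ge0$ give
\[
u(x,y^t)-\ip{\lambda^t}{f(x)}+\ip{\lambda^t}{f(x^t)}
\le u(x^t,y^t)+\ip{x-x^t}{g^t}.
\]
Average this over $t$. By \eqref{eq:Rl} and convexity of $f$, the average of
$\ip{\lambda^t}{f(x^t)}$ is at least $\beta V(\bar x)-\Rl$. Therefore, for every
$x\in\X$,
\begin{equation}
u(x,\bar y)-\ip{\bar\lambda}{f(x)}+\beta V(\bar x)
\le\bar u+(\Delta_u+k\beta F)\,\eta+\Rl .
\label{eq:one}
\end{equation}
Lemma~\ref{lem:cfr} applies to player~2 with $L=\Delta_u$, and gives
$\bar u\le w(\bar x)+\Delta_u\eta$. Substituting this into \eqref{eq:one},
\begin{equation}
u(x,\bar y)-\ip{\bar\lambda}{f(x)}+\beta V(\bar x)\le w(\bar x)+\varepsilon .
\label{eq:two}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For feasible $x$ we have $\ip{\bar\lambda}{f(x)}\le0\le\beta V(\bar x)$, so
\eqref{eq:two} gives $u(x,\bar y)-w(\bar x)\le\varepsilon$. For $x=\bar x$ the left
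side of \eqref{eq:two} is at least $w(\bar x)$, so $\varepsilon\ge0$. Hence
$\varepsilon\le2\varepsilon\le4(\Delta_u+k\beta F)\,\eta+2\Rl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Take a feasible $x$ in \eqref{eq:one}, use $\bar u-u(x,\bar y)\le\Delta_u$, and
divide by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Use $u(x,\bar y)\ge w(x)$ in \eqref{eq:two} and maximize over $x$. This gives the
last inequality in
\[
w(\bar x)-\ip{\lambda^*}{f(\bar x)}\le d(\lambda^*)\le d(\bar\lambda)
\le w(\bar x)-\beta V(\bar x)+\varepsilon ,
\]
and the first two hold by the definitions of $d$ and $\lambda^*$. As
$\lambda_i^*f_i(\bar x)\le\lambda_i^*f_i(\bar x)^+$, it follows that
$\sum_i(\beta-\lambda_i^*)f_i(\bar x)^+\le\varepsilon$. Every summand is
nonnegative, and $\varepsilon\le\Rl+2(\Delta_u+k\beta F)\,\eta$, which gives the
bound on each $f_i(\bar x)$.
\end{proof}

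\section{Infeasible constraints}

Theorem~5 of \citet{Davis19} extends their first two theorems to constraints that
cannot all be met. It follows from the same substitutions. Let
$f^*=\min_{x\in\X}V(x)$.

\begin{thm}\label{thm:inf}
Without assuming feasibility, we have $\varepsilon\ge0$ and
\[
\max_{x:\,V(x)=f^*}u(x,\bar y)-w(\bar x)\le\varepsilon,\qquad
\beta\bigl(V(\bar x)-f^*\bigr)\le\Rl+(\Delta_u+k\beta F)\,\eta+\Delta_u .
\]
\end{thm}

\begin{proof}
Inequalities \eqref{eq:one} and \eqref{eq:two} did not use feasibility, and
$x=\bar x$ in \eqref{eq:two} again gives $\varepsilon\ge0$. If $V(x)=f^*$, then
$\ip{\bar\lambda}{f(x)}\le\beta f^*\le\beta V(\bar x)$. Substitute such an $x$ into
\eqref{eq:two} for the first bound. For the second, substitute it into
\eqref{eq:one} and use $\bar u-u(x,\bar y)\le\Delta_u$.
\end{proof}

\section{Alternating updates}\label{app:alt}

In iteration $t$ of the pseudocode of \citet{Davis19}, player~2 moves first. Write
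$x^t$ for player~1's strategy at the start of that iteration. Player~2 updates from
$y^{t-1}$ to $y^t$ with the vector $-\A^\top x^t$. Then $\lambda^t$ is selected,
and player~1 updates from $x^t$ to $x^{t+1}$ with $g^t$ as in
Algorithm~\ref{alg:ccfr}. Define $\bar x$, $\bar y$ and $\Rl$ from
$(x^t,y^t,\lambda^t)_{t=1}^T$ as before. We need one more fact, due to
\citet{Burch19}.

\begin{lem}\label{lem:imp}
Every CFR update satisfies $\ip{x^{t+1}-x^t}{g^t}\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:id} and \eqref{eq:local}, it suffices to show
$\ip{\sigma^{t+1}(I)}{r^t(I)}\ge0$ for each $I$. Put $P=R^{t-1}(I)^+$ and
$Q=R^t(I)^+$. Taking positive parts is monotone, so
$\ip{Q}{r^t(I)}\ge\ip{P}{r^t(I)}=0$. This settles the case $Q\ne0$. If $Q=0$, then
$\|P\|_2^2=\ip{P}{R^t(I)}\le0$. So $P=0$ and $\sigma^{t+1}(I)=\sigma^t(I)$, and the
inner product is zero.
\end{proof}

\begin{thm}
Theorems~\ref{thm:exp}--\ref{thm:inf} also hold under alternating updates.
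\end{thm}

\begin{proof}
Inequality \eqref{eq:one} holds however $y^t$ and $\lambda^t$ are chosen. For
player~2, Lemmas~\ref{lem:imp} and~\ref{lem:cfr} give
$\bar u\le\frac1T\sum_t u(x^t,y^{t-1})\le w(\bar x)+\Delta_u\eta$. So
\eqref{eq:two} holds as well, and the theorems were derived from these two
inequalities alone.
\end{proof}

The running average in that pseudocode uses $x^2,\dots,x^{T+1}$ for player~1. It
differs from $\bar x$ by $(x^{T+1}-x^1)/T$, which changes $w$ by at most
$\Delta_u/T$ and each $f_i$ by at most $F/T$.

\end{document}
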